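# A short proof of the recollement theorem for perverse sheaves on real hyperplane arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bapat showed that perverse sheaves on a complexified real arrangement are the finite-dimensional modules over an explicit algebra $R$, and that their open–closed recollement is the one defined by a chamber idempotent $e$. Her proof uses a presentation of the fundamental groupoid and a monodromy computation in a Cousin complex. We give a proof that uses neither. It also covers all strata and finite group actions. Separately, we show that $eRe$ is the group algebra of the fundamental group of the complement, which answers a question of Bapat.

## 1. The theorem

### Notation

Fix a field $k$ and a finite arrangement of linear hyperplanes in $\mathbb R^n$. It cuts $\mathbb R^n$ into *faces*, ordered by $C\le D$ if $C\subset\overline D$. The open faces are *chambers*, and $O$ is the smallest face.

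A triple $(C_1,C_2,C_3)$ is *collinear* if some closed segment from $C_1$ to $C_3$ meets $C_2$. Two faces *oppose* each other if they have the same linear span, of dimension $d$ say, and lie on opposite sides of a common face of dimension $d-1$. For example, adjacent chambers oppose each other.

The complexified arrangement stratifies $X=\mathbb C^n$. Let $U$ be the open stratum and $V=X\setminus U$. We write $\operatorname{Perv}(-)$ for perverse sheaves of $k$-vector spaces that are smooth along the strata, normalised so that $k_X[n]$ is perverse. We write $\Lambda\text{-mod}$ for the finite-dimensional left modules over an algebra $\Lambda$.

A *diagram* consists of finite-dimensional spaces $E_C$ and two functorial families of maps, $\gamma_{CD}:E_C\to E_D$ and $\delta_{DC}:E_D\to E_C$ for $C\le D$. Putting $\varphi_{CD}=\gamma_{OD}\delta_{CO}$ for arbitrary faces, we require:

- **(D1)** $\gamma_{CD}\delta_{DC}=\mathrm{id}$ for $C\le D$.
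- **(D2)** $\varphi_{C_1C_3}=\varphi_{C_2C_3}\varphi_{C_1C_2}$ for collinear triples.
- **(D3)** $\varphi_{CD}$ is bijective when $C$ opposes $D$.

**Theorem (Kapranov–Schechtman [KS, Theorem 8.1]; see [FKS, §1] for this form).** *There is an equivalence from $\operatorname{Perv}(X)$ to the category of diagrams, in which $E_C(\mathcal F)$ is the stalk of $\mathcal H^0(i_{\mathbb R}^!\mathcal F)$ at a point of $C$. Here $i_{\mathbb R}:\mathbb R^n\to X$ is the inclusion.*

Bapat's algebra $R$ is defined by generators $e_C$, one for each face, as follows.

- **(R1)** $e_O=1$, and $e_Ce_D=e_D=e_De_C$ for $C\le D$. In particular $e_C^2=e_C$.
- **(R2)** $e_{C_1}e_{C_2}e_{C_3}=e_{C_1}e_{C_3}$ for collinear triples.
- **(R3)** An inverse of $u_{CD}=e_Ce_De_C+1-e_C$ is adjoined whenever $C$ opposes $D$.

### The two recollements

A *recollement* is a sequence of abelian categories $\mathcal A'\xrightarrow{i_*}\mathcal A\xrightarrow{j^*}\mathcal A''$ with adjoints $i^*\dashv i_*\dashv i^!$ and $j_!\dashv j^*\dashv j_*$. The functors $j_!,j_*$ must be fully faithful, and $i_*$ must be an equivalence onto the full subcategory killed by $j^*$. The *intermediate extension* $j_{!*}$ is the image of the canonical map $j_!\to j_*$.

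One standard example is $\operatorname{Perv}(V)\to\operatorname{Perv}(X)\to\operatorname{Perv}(U)$ [BBD, §1.4]. Another comes from an idempotent $e$ in an algebra $\Lambda$ (see [PV]). By the tensor–Hom adjunction, the categories of *all* modules over $\Lambda/\Lambda e\Lambda$, $\Lambda$ and $e\Lambda e$ form a recollement, with
$$j^*M=eM,\qquad j_!N=\Lambda e\otimes_{e\Lambda e}N,\qquad j_*N=\operatorname{Hom}_{e\Lambda e}(e\Lambda,N).$$
Here $i^*M$ and $i^!M$ are the largest quotient and submodule of $M$ killed by $e$.

**Theorem A (Bapat [Ba, Theorems 2.7 and 4.7]).** *The Kapranov–Schechtman equivalence induces an equivalence $F:R\text{-mod}\to\operatorname{Perv}(X)$. For any chamber $A$ and $e=e_A$, it extends to an equivalence of recollements*
$$\begin{array}{ccccc}
(R/ReR)\text{-mod}&\longrightarrow&R\text{-mod}&\longrightarrow&eRe\text{-mod}\\
\downarrow{\scriptstyle F'}&&\downarrow{\scriptstyle F}&&\downarrow{\scriptstyle F''}\\
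\operatorname{Perv}(V)&\longrightarrow&\operatorname{Perv}(X)&\longrightarrow&\operatorname{Perv}(U).
\end{array}$$
*That is, $F',F,F''$ are equivalences that commute with all six functors up to natural isomorphism. In particular, $F(j_{!*}N)$ is the intersection cohomology complex extending $F''N$.*

### Previous work and what is new

The only earlier proof I know is Bapat's, which builds on [KS] and on Weissman's treatment of Coxeter arrangements [We]. Numbering and comparisons refer to the 2018 arXiv version of [Ba]; I have not seen the text of the journal version. After constructing $F$, that proof has four steps:

1. Construct $\iota:k[\pi_1(U)]\to eRe$ from Salvetti's presentation.
2. Compute monodromy in the Cousin complex, to show that $\iota^*$ is compatible with restriction to $U$.
3. Construct $F'$ and its inverse, using the Cousin complex again.
4. Deduce that $\iota^*$ is an equivalence.

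**The new proof** is contained in §2 and needs none of steps 1–3. It checks only that the two restriction functors kill the same objects, which is immediate from the definition of $E_A$. Both $F'$ and $F''$ then come for free. Its only outside inputs are the Kapranov–Schechtman theorem and the two standard recollements, which are already needed to state Theorem A.

The proof also settles a point that the arXiv version does not address: why $j_!$ and $j_*$ preserve finite dimension. This is not automatic. For the path algebra of an arrow $1\to2$ with a loop at $2$, and $e=e_1$, the module $j_!k$ is infinite-dimensional.

Sections 3 and 4 are complements and are not used in proving Theorem A. Section 3 applies the same argument to other strata and to group actions. Section 4 recovers the formula $F''\cong\iota^*$ and proves the **new result** that $\iota$ is an isomorphism.

## 2. Proof of Theorem A

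The first lemma is the dictionary of Weissman and Bapat.

**Lemma 1.** *The category $R\text{-mod}$ is equivalent to the category of diagrams, with $E_C=e_CM$.*

*Proof.* Let $M$ carry operators satisfying (R1). Put $E_C=e_CM$, let $\delta_{DC}$ be the inclusion, and let $\gamma_{CD}$ be the restriction of $e_D$. These families are functorial and satisfy (D1).

Conversely, given functorial families satisfying (D1), put $M=E_O$ and $e_C=\delta_{CO}\gamma_{OC}$. The injection $\delta_{CO}$ identifies $E_C$ with $e_CM$. Every $\delta$ then becomes an inclusion, and
$$\gamma_{CD}=\gamma_{CD}\gamma_{OC}\delta_{CO}=\gamma_{OD}\delta_{CO}$$
becomes the restriction of $e_D$. For $C\le D$, functoriality of $\delta$ gives $e_Ce_D=e_D$, and functoriality of $\gamma$ gives $e_De_C=e_D$. So the two constructions are mutually inverse equivalences.

Under them, $\varphi_{CD}$ is the map $e_D:e_CM\to e_DM$. Hence (D2) is (R2) for the reversed triple. Finally, $u_{CD}$ acts as $\varphi_{DC}\varphi_{CD}$ on $e_CM$ and as the identity on $(1-e_C)M$. So $u_{CD}$ and $u_{DC}$ are both bijective exactly when $\varphi_{CD}$ and $\varphi_{DC}$ are. ∎

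This defines $F$. The proof did not use finite dimension.

For faces $C,B$, take $c\in C$ and $b\in B$. Let $C\circ B$ be the face containing $c+\varepsilon b$ for small $\varepsilon>0$; this is the Tits product. It is a chamber if $B$ is. The triple $(C,C\circ B,B)$ is collinear and $C\le C\circ B$, so
$$e_Ce_B=e_Ce_{C\circ B}e_B=e_{C\circ B}e_B.\tag{1}$$

**Lemma 2.** *If $N\in eRe\text{-mod}$, then $j_!N$ and $j_*N$ are finite-dimensional.*

*Proof.* The module $M=j_!N$ is generated by $eM\cong N$. Put
$$P=\sum_{B\text{ a chamber}}e_BM .$$
For adjacent chambers, $\varphi_{BB'}:e_BM\to e_{B'}M$ is bijective. Any two chambers are joined by a chain of adjacent ones. So every summand has dimension $\dim N$, and $P$ is finite-dimensional.

By (1), every $e_C$ preserves $P$. Each $u_{CD}$ therefore maps $P$ injectively into itself, and hence onto itself. Thus $P$ is an $R$-submodule containing $eM$, so $P=M$.

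The presentation of $R$ is unchanged when words are reversed. So the same argument shows that the right module $N^*\otimes_{eRe}eR$ is finite-dimensional. Its linear dual is $j_*N$. ∎

The other four functors clearly preserve finite dimension. So the top row of Theorem A is a recollement.

The next lemma is a form of the uniqueness of quotient categories [Ga].

**Lemma 3.** *Let $q:\mathcal A\to\mathcal B$ and $r:\mathcal A\to\mathcal C$ be exact functors of abelian categories, with fully faithful left adjoints $l$ and $m$. If $q$ and $r$ kill the same objects, then $rl$ is an equivalence and $(rl)q\cong r$.*

*Proof.* The counit $lqM\to M$ becomes an isomorphism under $q$. Its kernel and cokernel are therefore killed by $q$, and hence by $r$. So $rlq\cong r$. By symmetry, $qmr\cong q$. It follows that $(qm)(rl)\cong ql\cong\mathrm{id}$ and $(rl)(qm)\cong rm\cong\mathrm{id}$. ∎

**Proof of Theorem A.** Let $M\in R\text{-mod}$, and write $(FM)|_U=\mathcal L[n]$ with $\mathcal L$ a local system. The chamber $A$ lies in $U$, and $\mathbb R^n$ has real codimension $n$ in $X$. So for $a\in A$,
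$$eM\cong E_A(FM)=\mathcal H^0\big(i_{\mathbb R}^!\mathcal L[n]\big)_a\cong\mathcal L_a.\tag{2}$$
Since $U$ is connected, $eM=0$ if and only if $j^*FM=0$.

Hence $F$ restricts to an equivalence $F'$ between the subcategories killed by the two functors $j^*$, and $Fi_*\cong i_*F'$. Apply Lemma 3 to $q(M)=eM$ and $r=j^*F$. It shows that $F''=j^*Fj_!$ is an equivalence and that $F''j^*\cong j^*F$.

The remaining four functors are adjoints of $i_*$ and $j^*$, so they correspond by uniqueness of adjoints. The canonical map $j_!\to j_*$ is the unique one that restricts to the identity, so its image corresponds as well. ∎

The two compatibilities force $F'\cong i^*Fi_*$ and $F''\cong j^*Fj_!$. Our functors are therefore isomorphic to those of [Ba].

## 3. Other strata and group actions

Let $G\subset GL_n(\mathbb R)$ be a finite group preserving the arrangement; it may be trivial. Form the skew group algebra $R\rtimes G$, in which $ge_Cg^{-1}=e_{gC}$. For a $G$-stable closed union of strata $Z$, put
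$$\Lambda_Z=(R\rtimes G)/(e_C: C\not\subset Z).$$

**Theorem B.** *The functor $F$ induces an equivalence from $\Lambda_Z\text{-mod}$ to the category $\operatorname{Perv}_G(Z)$ of equivariant perverse sheaves. Let $Y$ be a stratum that is open in $Z$, and let $A\subset Y$ be a face. Then the recollement of $\Lambda_Z\text{-mod}$ defined by $e_A$ is equivalent to*
$$\operatorname{Perv}_G(Z\setminus GY)\to\operatorname{Perv}_G(Z)\to\operatorname{Perv}_G(GY).$$
*In particular, taking $Z=\overline{GY}$, the intersection cohomology complexes of equivariant local systems on $GY$ correspond to the modules $j_{!*}N$.*

For trivial $G$ this contains [Ba, Theorem 4.10 and Corollary 4.13]. For a Coxeter group $W$ it gives the results of [Ba, §5], with $R\rtimes W$ in place of Weissman's algebra. We do not use or rederive his shorter list of relations.

*Proof.* The Kapranov–Schechtman functor and Lemma 1 are natural under linear automorphisms of the arrangement. Passing to equivariant objects, as in [We], gives $(R\rtimes G)\text{-mod}\simeq\operatorname{Perv}_G(X)$.

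Suppose that, near a stratum $T$ of complex dimension $d$, a perverse sheaf $\mathcal F$ is supported on $T$. Then $\mathcal F|_T=\mathcal L[d]$ for a local system $\mathcal L$. The real part of $T$ has codimension $d$ in $T$, so as in (2),
$$\dim E_C(\mathcal F)=\operatorname{rank}\mathcal L\quad\text{for every face }C\subset T.\tag{3}$$

If $\mathcal F$ is supported on $Z$, then clearly $E_C(\mathcal F)=0$ for all $C\not\subset Z$. If it is not, some stratum open in its support lies outside $Z$, and (3) gives a face $C\not\subset Z$ with $E_C(\mathcal F)\ne0$. This proves the first assertion.

To prove Lemma 2 for $\Lambda_Z$, take $P=\sum_{B\subset GY}e_BM$. The faces in $Y$ are the chambers of the arrangement induced on the span of $A$, so they are linked by oppositions. Also $ge_BM=e_{gB}M$. Hence $P$ is finite-dimensional and $G$-stable.

The span of $C\circ B$ contains $B$, and the stratum of $B$ is open in $Z$. So either $C\circ B$ lies in that same stratum, or it lies outside $Z$ and $e_{C\circ B}=0$. By (1), every $e_C$ preserves $P$, and $P=M$ as before. For right modules, reverse words and invert group elements.

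Finally, (3) shows that $e_AM=0$ exactly when $FM$ vanishes on $Y$, or equivalently on $GY$. Conclude with Lemma 3 as in Theorem A. ∎

## 4. The fundamental group

Return to a chamber $A$ and $e=e_A$. Each chamber $B$ gives a contractible tube $T_B=\mathbb R^n+iB\subset U$. Let $\Pi$ be the groupoid whose morphisms $B\to B'$ are homotopy classes of paths in $U$ from $T_B$ to $T_{B'}$, composed from right to left. Put $\pi=\Pi(A,A)\cong\pi_1(U)$.

For adjacent chambers $B,B'$ with common wall $S$, let $p_{B'B}$ be the half-turn from $T_B$ to $T_{B'}$ through $B'+iS$. For arbitrary chambers, let $p_{B'B}$ be the product of the half-turns along a generic segment from $B$ to $B'$. We use Salvetti's theorem [Sa] in the form given in [KS, §9]:

> The $p_{B'B}$ do not depend on the segment. They generate the groupoid $\Pi$, with defining relations $p_{B''B'}p_{B'B}=p_{B''B}$ for collinear triples of chambers $(B,B',B'')$.

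Regard $e_{B'}Re_B$ as the set of morphisms $B\to B'$ in a category. The morphisms $e_{B'}e_B$ satisfy Salvetti's relations by (R2). They are invertible for adjacent chambers by (R3), and hence for all chambers. So $p_{B'B}\mapsto e_{B'}e_B$ defines a functor $\iota$. At the object $A$ it gives Bapat's homomorphism $\iota:k[\pi]\to eRe$.

### The functor $F''$

**Proposition 4** ([Ba, Lemma 4.6 and Corollary 4.8]). *The monodromy representation of $F''N$ is $\iota^*N$, naturally in $N$.*

*Proof.* This is Bapat's calculation, done at a single wall. By [KS, §6], $FM[-n]$ is represented, naturally in $M$, by a complex of sheaves with terms $\mathcal E^p=\bigoplus_{\operatorname{codim}C=p}\mathcal E_C$ and the following properties.

- The stalk of $\mathcal E_C$ on $Q+iQ'$, for faces $Q,Q'$, is $E_{C\circ Q}$ if $Q'\le C$, and zero otherwise.
- For a chamber $B$, the sheaf $\mathcal E_B$ is constant on $\overline{T_B}$.
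- On these stalks the differential has components $\pm\varphi_{C\circ Q,\,C'\circ Q}$, for $C'<C$ of codimension one. The two chambers at a wall have opposite signs.

The local system $\ker(\mathcal E^0\to\mathcal E^1)|_U$ is therefore constant on $T_B$, with fibre $E_B=e_BM$. Since $S\circ B'=B'$, its stalk on $B'+iS$ is
$$\{(x,y)\in E_B\oplus E_{B'}:\ y=\varphi_{BB'}x\}.$$
So $p_{B'B}$ acts by $e_{B'}e_B$, and $j^*FM$ has monodromy $\iota^*(eM)$. Take $M=j_!N$. ∎

### The algebra $eRe$

Bapat observed that $\iota$ is injective when $\pi$ is linear. She asked whether it is always injective and whether it is surjective [Ba, Questions 6.3]. I know of no earlier answer.

**Theorem C.** *For every real arrangement, $\iota:k[\pi]\to eRe$ is an isomorphism.*

We construct $Re$ explicitly by lifting the action of faces on chambers to paths. The model is suggested by the chamber description of extensions of rank one local systems in [BFS, Part I].

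*Proof.* At each hyperplane, $C\circ B$ has the sign of $C$ if that sign is nonzero, and the sign of $B$ otherwise. In particular, $\circ$ is associative.

Let $J$ be the vector space with basis all morphisms of $\Pi$ with source $A$. For $g:A\to B$, define
$$e_C\,g=p_{C\circ B,\,B}\;g .$$
This is a projection onto the span of the morphisms that end in a chamber $B\ge C$. We check that $J$ is an $R$-module.

*(R1).* Clearly $e_O=1$. Let $C\le D$. The description of the images gives $e_Ce_D=e_D$. Since $D\circ C=D$, the relation $e_De_C=e_D$ follows if $(B,C\circ B,D\circ B)$ is collinear for every chamber $B$.

Choose $b\in B$ and $c\in C$ with $b+c$ in the open cone $C\circ B$. As $c$ lies in the closure of $D\circ B$, there is $x\in D\circ B$ with $b+x\in C\circ B$. The midpoint of $[b,x]$ then lies in $C\circ B$, as required.

*(R2).* Let $(C_1,C_2,C_3)$ be collinear. It suffices to show that $e_{C_1}e_{C_2}g=e_{C_1}g$ when $g$ ends in a chamber $B\ge C_3$. Translating a witnessing segment by $\varepsilon b$, with $b\in B$, shows that $(C_1\circ B,C_2\circ B,B)$ is collinear.

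At a hyperplane containing $C_1$, the sign of $C_2$ is zero or that of $C_3$, and hence zero or that of $B$. So $C_1\circ C_2\circ B=C_1\circ B$. The required equality is now one of Salvetti's relations.

*(R3).* If $C$ opposes $D$, they have the same span, so $C\circ D=C$. On the morphisms ending in a given $B\ge C$, the operator $e_Ce_D$ is therefore composition with the fixed loop $p_{B,D\circ B}\,p_{D\circ B,B}$. It thus permutes the basis of $e_CJ$, and $u_{CD}$ is bijective.

Now extend $\iota$ to a linear map $J\to Re$. For $g:A\to B$, identity (1) gives
$$e_C\,\iota(g)=e_Ce_B\,\iota(g)=e_{C\circ B}e_B\,\iota(g)=\iota(e_Cg).$$
So $\iota$ commutes with every $e_C$, and hence with every $u_{CD}^{\pm1}$. It is therefore $R$-linear.

Define $\kappa:Re\to J$ by $\kappa(r)=r\cdot\mathrm{id}_A$. Then $\iota\kappa(r)=re=r$. In the other direction, $\iota(p_{B'B})$ acts on $e_BJ$ by composition with $p_{B'B}$. Since these morphisms generate $\Pi$, every $\iota(g)$ acts by composition with $g$. Thus $\kappa\iota(g)=g$.

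So $\iota:J\to Re$ is an isomorphism. Multiplying by $e$ gives $k[\pi]=eJ\cong eRe$. ∎
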